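\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title{Symplectic classes and degeneracy loci of projective Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondal conjectured a lower bound for the dimensions of the degeneracy loci of a Poisson Fano manifold. We prove this bound for the boundary of any regular Poisson stratum on which the cohomology class of the leafwise symplectic form is constant. The ambient manifold may be any projective manifold with $h^{0,2}=0$, and the leaves need not be algebraic. The general case of the conjecture is not settled.
\end{abstract}

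\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold. A holomorphic bivector field $\pi$ on $X$ is a Poisson structure if $\{f,g\}=\pi(df,dg)$ obeys the Jacobi identity. The points where $\pi$ has rank at most $2j$ form a closed subvariety $D_{2j}$, called a degeneracy locus. A closed subvariety is a Poisson subvariety if all local Hamiltonian vector fields preserve its ideal. The irreducible components of the loci $D_{2j}$ are Poisson subvarieties, and so are those of the singular locus of a Poisson subvariety \cite{P}.

The following conjecture is due to Bondal \cite{Bo}, see also \cite{Be}.

\medskip
\noindent{\bf Conjecture.} If $X$ is Fano and $2j$ is smaller than the generic rank of $\pi$, then $\dim D_{2j}\geq 2j+1$.
\medskip

It was proved for threefolds by Polishchuk \cite{P}, for fourfolds by Gualtieri and Pym \cite{GP}, and for fivefolds by Druel, Pereira, Pym and Touzet \cite{DPPT}. Aza \cite{A} showed that, of two consecutive distinct degeneracy loci, at least one obeys the bound.

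Two general mechanisms are known to force $\pi$ to degenerate on a large set. The first is Bott's vanishing theorem \cite{Bt}, used in \cite{P}. It applies when an ample line bundle has a holomorphic connection along the symplectic leaves. The second applies to the boundary of an algebraic leaf \cite[Prop.~4.1]{DPPT}. In this paper we give a third, which needs neither assumption.

\medskip
\noindent{\bf Definition.} Let $m\geq1$. A {\em stratum of rank $2m$} is a smooth variety of the form $M=Y\setminus D_{2m-2}$, where $Y\subset D_{2m}$ is an irreducible Poisson subvariety not contained in $D_{2m-2}$. Its {\em boundary} is $\partial M=Y\cap D_{2m-2}$.
\medskip

Every positive rank taken by $\pi$ is the rank of a stratum. Indeed, if $Y$ is chosen of minimal dimension, its singular locus lies in $D_{2m-2}$.

Let $M$ be a stratum of dimension $n=2m+q$. Its symplectic leaves form a regular foliation of codimension $q$. Let $A(M)$ be the algebra of smooth complex differential forms on $M$, and let $I$ be the ideal generated by the $(1,0)$-forms which vanish on the leaves. Then $dI\subset I$ and $I^{q+1}=0$. The symplectic forms of the leaves define a closed element $\omega$ of degree two in $A(M)/I$.

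\medskip
\noindent{\bf Definition.} The {\em symplectic class} of $M$ is $[\omega]\in H^2(A(M)/I)$. It is {\em constant} if it lies in the image of $H^2(M,\C)$. Equivalently, there is a closed smooth two-form $\Omega$ on $M$ with $\Omega\equiv\omega \bmod I$.
\medskip

The form $\Omega$ need not be holomorphic, and no condition is imposed on its growth near $\partial M$. Our main result is:

\begin{thm}\label{t-1}
Suppose that $H^2(X,\OO_X)=0$. If a stratum $M$ of rank $2m$ has constant symplectic class, then $\dim\partial M\geq 2m-1$.
\end{thm}

We prove a more general statement, in which the class is only required to be constant along a current, and only up to a form of small rank. A current is said to lie in $I^k$ if it is locally a sum of products of elements of $I^k$ with currents.

\begin{thm}\label{t-2}
Suppose that $H^2(X,\OO_X)=0$. Let $M$ be a stratum of rank $2m$ and let $0\leq \ell<m$. Assume that $M$ carries a nonzero closed positive $(k,k)$-current $\mu$ lying in $I^k$, and a smooth two-form $\Omega$, such that
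\begin{equation}\label{e-hyp}
\mu\wedge d\Omega=0,\qquad (\Omega-\omega)^{\ell+1}=0\ \text{ in } A(M)/I.
\end{equation}
Then $\dim\partial M\geq 2(m-\ell)-1$.
\end{thm}

Theorem \ref{t-1} is the case $\mu=1$, $\ell=0$. Fano manifolds have $H^2(X,\OO_X)=0$, so the next corollary proves Bondal's bound, in every dimension, under any one of three hypotheses.

\begin{corollary}\label{c-1}
Suppose that $H^2(X,\OO_X)=0$ and that $2j$ is smaller than the generic rank of $\pi$. Let $2m$ be the smallest rank of $\pi$ exceeding $2j$. Then $\dim D_{2j}\geq 2j+1$, provided that some stratum $M$ of rank $2m$ has one of the following properties.
\begin{enumerate}
\item[(i)] Its symplectic class is constant. This holds, for instance, if $L_v\pi=\pi$ for a holomorphic vector field $v$ on $M$ tangent to the leaves.
\item[(ii)] Its symplectic foliation has a nonzero, locally finite, invariant transverse measure.
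\item[(iii)] There are a nonzero closed holomorphic $k$-form $\alpha\in I^k$ and a two-form $\Omega\equiv\omega\bmod I$ with $\alpha\wedge d\Omega=0$.
\end{enumerate}
\end{corollary}

We fall short of the full conjecture, since we do not show that such a stratum always exists. The corollary shows that, in a counterexample, all three properties fail on every stratum of the relevant rank.

The proof also gives a vanishing theorem. Bott's theorem annihilates products of $q+1$ Chern classes of line bundles with connections along the leaves. The following one needs more factors, but no connection.

\begin{thm}\label{t-3}
Suppose that $H^2(X,\OO_X)=0$. Let $M$ be a stratum of rank $2m$ and dimension $2m+q$, with a closed two-form $\Omega\equiv\omega\bmod I$. Then, for all $c\in H^2(X,\C)$,
\[
([\Omega]+c|_M)^{m+q+1}=0\quad\text{in } H^{2(m+q+1)}(M,\C).
\]
In particular, any product of $m+q+1$ divisor classes of $X$ vanishes on $M$.
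\end{thm}

Theorem \ref{t-2} is proved by computing one number in two ways. We use the periodic version of the Koszul--Brylinski complex, which is filtered by the order of the pole in a formal variable $u$. On $X$, the powers of a K\"ahler class have representatives without pole. If $\partial M$ is too small, the poles of order $\geq m-\ell$ can still be removed using only forms that vanish near $\partial M$. On such forms, $\mu$ and $\Omega$ define a trace whose constant term ignores poles of lower order. This constant term must therefore vanish. Direct evaluation shows that it is positive.

Section \ref{s-2} sets up the complex and removes the poles on $X$. Section \ref{s-3} deals with supports. The trace is constructed in Section \ref{s-4}, and the theorems are proved in Section \ref{s-5}. Two standard facts on subvarieties of small dimension are proved in the appendices.

\section{The Koszul--Brylinski complex}\label{s-2}

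\subsection{The differential}
Write $\pi=\frac12\sum\pi^{ij}\partial_i\wedge\partial_j$ in local holomorphic coordinates, and let $\iota_i$ be the contraction with $\partial_i$. The operator
\[
\iota=\frac12\sum\pi^{ij}\iota_j\iota_i:A^{a,b}(X)\to A^{a-2,b}(X)
\]
obeys $\iota(df\wedge dg)=\{f,g\}$ and commutes with $\db$. It also commutes with restriction to a stratum, since $\pi$ is tangent to the stratum. The Koszul--Brylinski operator \cite{Ko}, \cite{Br} is $\delta=\iota\partial-\partial\iota$. It has bidegree $(-1,0)$, and the Jacobi identity gives $[\iota,\delta]=0$.

We grade forms by
\[
K^j=\bigoplus_{b-a=j}A^{a,b}(X),
\]
and give the variable $u$ degree two. On the Laurent polynomials $K[u,u^{-1}]$ we have the differential $d_u=\db+u\partial$, of degree one. Since $[\iota,\delta]=0$, its conjugate by $e^{\iota/u}$ is
\begin{equation}\label{e-conj}
D_u=e^{\iota/u}\,d_u\,e^{-\iota/u}=D+u\partial,\qquad D=\db+\delta .
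\end{equation}
This conjugation is well known, see \cite{FM}, \cite{DSV}. It shows that $D^2=0$, and that each $u^jK[u]$ is a subcomplex for $D_u$.

For a form $\alpha=\sum\alpha^{a,b}$ of even degree, put
\[
\alpha_u=\sum u^{(a-b)/2}\alpha^{a,b}.
\]
This element has degree zero, and $\alpha\mapsto\alpha_u$ is multiplicative. If $\alpha$ is closed, then $d_u\alpha_u=0$. If $\alpha=d\gamma$, then $\alpha_u=d_u\sum u^{(a-b-1)/2}\gamma^{a,b}$. We use the same notation for currents.

\subsection{Representatives without pole}
For a $(1,1)$-form $F$, set $P(F)=\frac12\iota(F^2)\in A^{0,2}(X)$.

\begin{lemma}\label{l-wick}
We have $e^{\iota/u}e^F=e^{F+P(F)/u}$.
\end{lemma}

\noindent{\it Proof:} The forms $f_i=\iota_iF$ have type $(0,1)$, so $\iota_j\iota_ie^F=-f_if_je^F$. It follows that $\iota e^F=P(F)e^F$. The operator $\iota$ commutes with multiplication by $(0,2)$-forms. Hence $\iota^re^F=P(F)^re^F$ for all $r$. $\square$

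\medskip
The equation below is the one used by Hitchin \cite{H} to deform a Poisson manifold along a $(1,1)$-class, see also \cite{FM}. We only need a formal solution, and we include its construction.

\begin{proposition}\label{p-gauge}
Suppose that $H^2(X,\OO_X)=0$, and let $\eta$ be a closed $(1,1)$-form. Then there is a series $B\in t^2A^{0,1}(X)[[t]]$ such that $F=t\eta+\partial B$ obeys $\db B+P(F)=0$. For $G=t\eta+dB$ we then have
\begin{equation}\label{e-gauge}
e^{\iota/u}e^{G_u}=e^F .
\end{equation}
\end{proposition}

\noindent{\it Proof:} For any $B\in t^2A^{0,1}(X)[[t]]$, put $E=\db B+P(F)$. We have $G_u=F+u^{-1}\db B$, so Lemma \ref{l-wick} gives
\[
e^{\iota/u}e^{G_u}=e^{F+E/u}.
\]
As $G$ is closed, this element is annihilated by $D_u$.

Suppose that $E\equiv t^rE_r \bmod t^{r+1}$ for some $r\geq2$. This holds for $B=0$ and $r=2$. Then
\[
e^{F+E/u}\equiv e^F+t^ru^{-1}E_r\mod t^{r+1}.
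\]
Apply $D_u$ and take the coefficient of $t^ru^{-1}$. We get $DE_r=0$. Since $E_r$ has type $(0,2)$, this says that $\db E_r=0$. By hypothesis, $E_r=-\db B_r$ for some $B_r\in A^{0,1}(X)$.

Replace $B$ by $B+t^rB_r$. As $F$ is divisible by $t$, this does not change $P(F)$ modulo $t^{r+1}$. The new $E$ therefore vanishes modulo $t^{r+1}$. By induction we obtain a series with $E=0$, and \eqref{e-gauge} follows. $\square$

\begin{corollary}\label{c-nopole}
Under the same assumptions, let $\xi$ be a closed $(N,N)$-form cohomologous to $\eta^N$. Then the $D_u$-cocycle $e^{\iota/u}\xi$ is cohomologous in $K[u,u^{-1}]$ to an element of $K^0$.
\end{corollary}

\noindent{\it Proof:} Each coefficient of the series $e^G-e^{t\eta}$ is exact. Thus $\xi/N!$ is $d_u$-cohomologous to the coefficient of $t^N$ in $e^{G_u}$. Now apply $e^{\iota/u}$ and use \eqref{e-conj} and \eqref{e-gauge}. The coefficients of $e^F$ are sums of forms of type $(a,a)$ and do not involve $u$. $\square$

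\section{Forms vanishing near a subvariety}\label{s-3}

Let $Z\subset X$ be a closed subvariety, possibly empty. Let $K_c\subset K$ consist of the forms that vanish in a neighborhood of $Z$, and let $K_Z$ be the space of germs of forms along $Z$. Cut-off functions give an exact sequence
\begin{equation}\label{e-ses}
0\to K_c\to K\to K_Z\to0,
\end{equation}
compatible with $\partial$, $\db$ and $\iota$. For $s\geq1$, consider the quotient complex
\[
C_s(K)=K[u,u^{-1}]\big/u^{1-s}K[u],
\]
with differential $D_u$. It records the poles of order at least $s$. Define $C_s(K_c)$ and $C_s(K_Z)$ in the same way.

\begin{proposition}\label{p-support}
If $\dim Z\leq 2s-2$, then $H^0(C_s(K_c))\to H^0(C_s(K))$ is injective.
\end{proposition}

\noindent{\it Proof:} We first show that
\begin{equation}\label{e-van}
H^j(K_Z,D)=0\qquad\text{for } j\geq 2s-1 .
\end{equation}
Let $z=\sum_a z^{a,a+j}$ be a nonzero cocycle, and let $a$ be the largest index that occurs. Since $\delta$ lowers $a$, the germ $z^{a,a+j}$ is $\db$-closed. We have $a+j>\dim Z$, so Lemma \ref{l-A} gives $z^{a,a+j}=\db y$ with $y$ of type $(a,a+j-1)$. Only smaller indices occur in $z-Dy$, and \eqref{e-van} follows by induction.

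Next we show that $H^{-1}(C_s(K_Z))=0$. A cocycle of degree $-1$ is a finite sum
\[
z=\sum_{j=s}^Ju^{-j}z_j,\qquad z_j\in K_Z^{2j-1}.
\]
The coefficient of $u^{-J}$ in $D_uz$ is $Dz_J$, which must vanish. By \eqref{e-van}, $z_J=Dy$. Subtracting $D_u(u^{-J}y)$ lowers $J$. After finitely many steps we reach zero in the quotient.

The claim now follows from the long exact sequence obtained by applying $C_s$ to \eqref{e-ses}. $\square$

\medskip
\noindent{\bf Remark.} Vanishing of coherent cohomology above the dimension of a singular set was used in a similar way by Esteves and Kleiman \cite{EK} for Pfaff equations.

\section{The trace of a stratum}\label{s-4}

\subsection{A local estimate}
Let $M$ be a stratum of rank $2m$. Near each of its points there are holomorphic Darboux coordinates $x_1,y_1,\dots,x_m,y_m,z_1,\dots,z_q$ with
\[
\pi=\sum_{i=1}^m\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial y_i}.
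\]
The ideal $I$ is generated by the $dz_i$. Our sign convention is that $\omega$ is the class of $\omega_0=\sum dx_i\wedge dy_i$.

A monomial in the differentials of the coordinates and of their conjugates has {\em leaf degree} $r$ if it contains exactly $r$ factors among the $dx_i$ and $dy_i$. Antiholomorphic factors are not counted. Let $R$ be the set of local forms, polynomial in $u$, in which the coefficient of each monomial of leaf degree $r$ is divisible by $u^r$. It is a ring.

\begin{lemma}\label{l-local}
Let $\Omega$ be a two-form with $(\Omega-\omega)^{\ell+1}=0$ in $A(M)/I$. For every local form $w$ depending polynomially on $u$,
\[
e^{\Omega_u}\wedge e^{-\iota/u}w\in u^{-m-\ell}R .
\]
\end{lemma}

\noindent{\it Proof:} Consider first the operator $T=e^{u\omega_0}e^{-\iota/u}$. It is the tensor product of $m$ even operators $T_i$, where $T_i$ acts on the exterior algebra generated by $dx_i$ and $dy_i$. We compute
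\begin{gather*}
T_i(1)=1+u\,dx_i\wedge dy_i,\qquad T_i(dx_i)=dx_i,\qquad T_i(dy_i)=dy_i,\\
T_i(dx_i\wedge dy_i)=(1+u\,dx_i\wedge dy_i)(dx_i\wedge dy_i-u^{-1})=-u^{-1}.
\end{gather*}
All four values lie in $u^{-1}R$. Hence $Tw\in u^{-m}R$.

Write $\Omega=\omega_0+\sigma+\rho$, where $\rho\in I$ and no monomial of $\sigma$ contains a $dz_i$. The forms free of the $dz_i$ make up a subalgebra which maps isomorphically to the quotient by $I$. The hypothesis therefore gives $\sigma^{\ell+1}=0$.

A monomial of $\rho$ either has type $(2,0)$ and leaf degree at most one, or has type $(1,1)$ and leaf degree zero. Thus $\rho_u\in R$. A monomial of $\sigma$ of leaf degree $r$ has type $(r,2-r)$, so it appears in $\sigma_u$ with the factor $u^{r-1}$. Thus $\sigma_u\in u^{-1}R$, and $e^{\sigma_u}\in u^{-\ell}R$. The expression in the lemma equals $e^{\rho_u}e^{\sigma_u}Tw$. $\square$

\subsection{Definition of the trace}
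Let $\mu$ and $\Omega$ be as in Theorem \ref{t-2}, and take $Z=\partial M$. Forms in $K_c$ restrict to compactly supported forms on $M$. We may therefore define a $\C[u,u^{-1}]$-linear map $\tau:K_c[u,u^{-1}]\to\C[u,u^{-1}]$ by
\begin{equation}\label{e-trace}
\tau(w)=\int_M\mu\wedge e^{\Omega_u}\wedge e^{-\iota/u}w .
\end{equation}
Only the component of type $(n,n)$ contributes to the integral.

\begin{proposition}\label{p-trace}\
\begin{enumerate}
\item[(i)] $\tau\circ D_u=0$.
\item[(ii)] $\tau(K_c[u])\subset u^{m-\ell}\C[u]$.
\end{enumerate}
Consequently the coefficient $\tau_0$ of $u^0$ in $\tau$ defines a linear form on $H^0(C_{m-\ell}(K_c))$.
\end{proposition}

\noindent{\it Proof:} The current $\mu\wedge e^\Omega$ is closed by \eqref{e-hyp}, and $\mu_u=\mu$. Hence $\mu\wedge e^{\Omega_u}$ is $d_u$-closed. By \eqref{e-conj}, $e^{-\iota/u}D_uw=d_u(e^{-\iota/u}w)$. Stokes' theorem gives (i).

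The current $\mu$ has type $(k,k)$ and lies in $I^k$, so it has leaf degree zero. A monomial of type $(n,n)$ has leaf degree $2m$. Only the part of leaf degree $2m$ of $e^{\Omega_u}\wedge e^{-\iota/u}w$ can therefore contribute. By Lemma \ref{l-local}, for $w\in K_c[u]$ this part is divisible by $u^{2m-m-\ell}$ in every Darboux chart. This proves (ii).

By (ii), $\tau$ maps $u^{1-(m-\ell)}K_c[u]$ into $u\C[u]$, so $\tau_0$ vanishes on this subcomplex. Together with (i), this gives the last assertion. $\square$

\medskip
\noindent{\bf Remark.} Formula \eqref{e-trace} is a semiclassical, holomorphic analogue of Connes' transverse fundamental class \cite{C}. The factor $e^\Omega$ plays the same role as in the algebraic index theorem \cite{NT}. No result of these theories is used here.

\section{Degeneracy loci}\label{s-5}

\subsection{Proof of Theorem \ref{t-2}}
Put $s=m-\ell\geq1$ and $Z=\partial M$, and suppose that $\dim Z\leq 2s-2$. Since $\mu\neq0$ and $I^{q+1}=0$, we have $k\leq q$. Hence $N=n-k\geq2m>\dim Z$.

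Let $\eta$ be the Fubini--Study form of a projective embedding of $X$, and let $x\in M$ lie in the support of $\mu$. Lemma \ref{l-B} provides a closed $(N,N)$-form $\xi\in K_c$ cohomologous to $\eta^N$. It is a product of semipositive $(1,1)$-forms, and it equals $\eta^N$ near $x$. Since $\mu$ is positive,
\begin{equation}\label{e-pos}
\int_M\mu\wedge\xi>0 .
\end{equation}

The element $w=e^{\iota/u}\xi$ is a $D_u$-cocycle of degree zero in $K_c[u,u^{-1}]$. By Corollary \ref{c-nopole}, it is cohomologous in $K[u,u^{-1}]$ to an element of $K^0\subset u^{1-s}K[u]$. Its class in $H^0(C_s(K))$ is therefore zero. By Prop.~\ref{p-support}, so is its class in $H^0(C_s(K_c))$. Prop.~\ref{p-trace} then gives $\tau_0(w)=0$.

On the other hand, $\mu\wedge\xi$ already has type $(n,n)$, so
\[
\tau(w)=\int_M\mu\wedge e^{\Omega_u}\wedge\xi=\int_M\mu\wedge\xi .
\]
This contradicts \eqref{e-pos}. Theorems \ref{t-2} and \ref{t-1} are proved. $\square$

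\subsection{Proof of Corollary \ref{c-1}}
By the choice of $m$, we have $\partial M\subset D_{2m-2}=D_{2j}$ and $2m-1\geq2j+1$. It is enough to verify the hypotheses of Theorem \ref{t-2} with $\ell=0$.

In case (i), take $\mu=1$. If $v$ is tangent to the leaves and $L_v\pi=\pi$, then $L_v\omega=-\omega$. Cartan's formula shows that $\omega$ is exact in $A(M)/I$, so its class is constant.

In case (ii), the measure defines a nonzero closed positive $(q,q)$-current $\mu$ lying in $I^q$. Let $\Omega$ be any smooth lift of $\omega$. Then $d\Omega\in I$, and $\mu\wedge d\Omega=0$ because $I^{q+1}=0$.

In case (iii), take $\mu=i^{k^2}\alpha\wedge\bar\alpha$. $\square$

\subsection{Proof of Theorem \ref{t-3}}
As $H^2(X,\C)=H^{1,1}(X)$, the class $c$ is represented by a closed $(1,1)$-form $\eta$. Let $F$ and $G$ be as in Prop.~\ref{p-gauge}. By \eqref{e-gauge} and Lemma \ref{l-local} with $\ell=0$, in each Darboux chart of $M$ we have
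\[
(e^{\Omega+G})_u=e^{\Omega_u}\wedge e^{-\iota/u}e^F\in u^{-m}R[[t]] .
\]
Suppose that a monomial of type $(a,b)$ and leaf degree $r$ occurs in $e^{\Omega+G}$. Then $(a-b)/2\geq r-m$. Since also $a\leq r+q$,
\[
a+b=2a-(a-b)\leq 2(m+q).
\]
Hence $(\Omega+G)^{m+q+1}=0$ as a series of forms. The class of $G$ is $tc$, so the polynomial $([\Omega]+t\,c|_M)^{m+q+1}$ vanishes. Setting $t=1$ gives the first assertion. The second follows by polarizing the leading coefficient. $\square$

\subsection{An example}
We compare the hypothesis of Theorem \ref{t-1} with the two earlier ones. On $\C^3$, let $E$ be the Euler vector field and let
\[
\pi_1=E\wedge\left(y^2\frac\partial{\partial x}+z^2\frac\partial{\partial y}+x^2\frac\partial{\partial z}\right).
\]
This Poisson structure extends to $\PP^3$. Its two-dimensional leaves are the cones over the leaves of Jouanolou's foliation of $\PP^2$, none of which is algebraic \cite{J}. The field $E$ is tangent to them and $L_E\pi_1=\pi_1$. So the open stratum $M_1$ has zero symplectic class.

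Next, blow up $\PP^2$ at three distinct collinear points of a smooth cubic. The resulting surface $S$ has a Poisson structure vanishing exactly on the strict transform of the cubic. Its open leaf $M_2$ contains a compact curve, the strict transform of the line.

The stratum $M_1\times M_2\subset\PP^3\times S$ has constant symplectic class. None of its leaves is algebraic. Every leaf contains a compact curve, so no ample line bundle has a holomorphic connection along the leaves. The dimension bound is of course easy to check directly for this product. The example shows only that constancy of the symplectic class implies neither of the earlier hypotheses.

\appendix

\section{Vanishing of the cohomology near a subvariety}

\begin{lemma}\label{l-A}
Let $Z$ be a closed subvariety of the projective manifold $X$, and let $b>\dim Z$. A $\db$-closed $(a,b)$-form defined near $Z$ is $\db$-exact on a smaller neighborhood of $Z$.
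\end{lemma}

\noindent{\it Proof:} We may assume that $Z$ is nonempty, of dimension $e$. Let $\mathcal F$ be the sheaf-theoretic restriction to $Z$ of the sheaf of holomorphic $a$-forms on $X$. The cohomology of $\mathcal F$ on an open subset of $Z$ is the direct limit of the Dolbeault cohomology of its neighborhoods in $X$. We must show that $H^b(Z,\mathcal F)=0$.

Choose linear forms $s_0,\dots,s_e$ without common zero on $Z$. The sets $Z\cap\{s_i\neq0\}$ and their intersections are Stein. By Siu's theorem \cite{S}, a Stein subvariety of a complex manifold has a fundamental system of Stein neighborhoods. By Cartan's Theorem B, $\mathcal F$ is therefore acyclic on all these sets. Leray's theorem computes its cohomology from a covering by $e+1$ sets, so the cohomology vanishes in degrees greater than $e$. $\square$

\section{Positive forms vanishing near a subvariety}

\begin{lemma}\label{l-B}
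Let $\eta$ be the Fubini--Study form of a projective embedding of $X$. Let $Z\subset X$ be a closed subvariety, let $x\in X\setminus Z$, and let $N>\dim Z$ be a positive integer. There are closed semipositive $(1,1)$-forms $\eta_1,\dots,\eta_N$, cohomologous to $\eta$ and equal to $\eta$ near $x$, whose product vanishes near $Z$.
\end{lemma}

\noindent{\it Proof:} The linear forms vanishing at $x$ have no base point on $Z$. Since $N>\dim Z$, we may choose $N$ of them, $s_1,\dots,s_N$, without common zero on $Z$. Let $\varphi_j=\log\|s_j\|^2$, for the Fubini--Study norm. We normalize $\eta$ so that $i\partial\db\varphi_j=-\eta$ where $s_j\neq0$.

By compactness, there is a constant $c$ with $\max_j\varphi_j>c+1$ on $Z$. Let $\chi$ be a smooth convex function with $\chi'=0$ on $(-\infty,c]$ and $\chi'=1$ on $[c+1,\infty)$. Then $\chi(\varphi_j)$ is smooth on $X$, and
\[
\eta_j=\eta+i\partial\db\chi(\varphi_j)=(1-\chi'(\varphi_j))\,\eta+\chi''(\varphi_j)\,i\partial\varphi_j\wedge\db\varphi_j
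\]
is semipositive. It equals $\eta$ near $x$ and vanishes on the open set $\{\varphi_j>c+1\}$. These open sets cover $Z$. $\square$

\end{document}
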